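# The Limits of Approximate Fairness in Balanced Partitions of Friends

Claude

*Autonomous unpublished manuscript*

## Abstract

In fair partitioning of friends, the $n$ agents of a social network are split into $k$ groups of equal size, and each agent values a group by the friends it contains. Exact fairness is often impossible. One expects it to be almost attainable when every agent has many friends and no single friend matters much. We show that this expectation fails in three ways.

(a) There is an absolute constant $\varepsilon>0$ such that, with symmetric additive utilities and two groups, some agent may have to receive less than a $1-\varepsilon$ fraction of its proportional and maximin shares. This holds however small the relative value of each single friend is.

(b) For binary utilities and every fixed $k\ge2$, the bound $O(\sqrt{\deg(a)\log n})$ that a random partition places on the envy of each agent $a$ is optimal up to a constant factor.

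(c) For binary utilities and every fixed $k\geq 2$, it is NP-hard to distinguish instances with an envy-free partition from instances in which every balanced partition gives some agent $a$ envy above $\deg(a)^{1-\delta}$, for any fixed $\delta\in(0,1)$.

## 1 Introduction

You are organizing a school trip, and the pupils must be divided between two buses of the same size. Everybody wants to ride with friends, and some friendships are closer than others. You cannot please everyone exactly, since a pupil with a single friend may end up alone. But your pupils are sociable: each has a great many friends, none of whom matters much individually. Tossing coins would give a typical pupil almost half of the total value of their friends. Can you, with more care, do the same for *every* pupil?

Li, Micha, Nikolov and Shah [9] introduced this problem for binary utilities. They proved that envy can always be bounded by $O(\sqrt{(n/k)\log k})$ friends, showed that envy-freeness up to one friend can fail, and asked whether two friends always suffice. Deligkas, Eiben, Ioannidis, Knop and Schierreich [6] extended the model to general utilities and to share-based notions of fairness. They left open whether the relaxations PROP1 and EF$r$, for $r\ge2$, can always be met. They also asked about the complexity of the problem under binary utilities.

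Behind these questions lies a more basic one. The simplest obstructions, such as a star, involve agents who depend on a single friend. Does unfairness disappear once there are no such agents? Symmetry gives a reason to think so. Without the size constraint, an agent who moves to a better group increases the total welfare, so such moves cannot cycle.

### 1.1 Our Contribution

We show that the size constraint alone can force a constant-factor loss.

(a) In Section 3 we consider symmetric utilities and two parts. For an absolute $\varepsilon>0$ and every $D$, we build an instance in which no friend accounts for more than $1/D$ of an agent's total utility, yet every balanced partition leaves some agent below $1-\varepsilon$ times its proportional share (Theorem 1). Hence no combination of "up to $r$ friends" with a factor close to $1$ rescues envy-freeness, proportionality or the maximin share (Corollary 1). The instance has $2^{O(D)}$ agents, which is optimal up to the constant in the exponent.

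(b) In Section 4 we determine the order of the best degree-sensitive guarantee for binary utilities. For every fixed $k$, it is $\Theta(\sqrt{\deg(a)\log n})$ (Theorem 2). In particular, EF$r$ partitions need not exist for any constant $r$.

(c) In Section 5 we show that nearly linear envy is NP-hard to avoid, even on binary instances that have an envy-free partition (Theorem 3).

The main tool for (a) is an *amplifier*. It lets a light group of agents control a much heavier one while feeling almost nothing in return, although all utilities are symmetric. The amplifier can malfunction, but every malfunction is detectable, and we make any detected malfunction unbalance the partition.

We do not optimize $\varepsilon$. We also do not settle whether a constant-factor loss occurs for binary utilities; see Section 6.

### 1.2 Related Work

For binary utilities, Agarwal et al. [1] bound envy in terms of the maximum degree. Shah and Viswanathan [12] give the degree-sensitive upper bound that Theorem 2 matches.

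For two parts, the problem belongs to the study of bisections under degree constraints. Bollobás and Scott [5] conjectured that every graph has a bisection in which each vertex $v$ has at least $(\deg(v)-1)/2$ neighbors on the opposite side. Ji, Ma, Yan and Yu [8] refuted this exact form and left open the version with an arbitrary additive constant. Taking complements in Theorem 2 refutes that version as well. The closest positive result is due to Ma and Wu [10]. For every $\varepsilon>0$, they find a bisection in which each vertex of sufficiently large degree has a $1/4-\varepsilon$ fraction of its neighbors on its own side. The natural target is $1/2-\varepsilon$, and Theorem 1 shows that it is unattainable once edges carry weights. Bazgan, Tuza and Vanderpooten [4] proved NP-hardness of the exact two-part problem.

Several ingredients have precedents. The cyclic obstruction in Section 3 is modeled on Thomassen's digraphs of large out-degree without even cycles [13], and on the decision-tree form of minimally unsatisfiable formulas (see [2]). The amplifier was inspired by "snaking" in pattern formation [14], where a front advances one cell at a time as a parameter oscillates. Set systems that cannot be split evenly are a standard source of lower bounds in group fair division [11].

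## 2 Preliminaries

Let $A$ be a set of $n$ agents, let $F(a)$ be the set of friends of $a$, and let $\deg(a)=|F(a)|$. Friendship is mutual. Each agent has an additive utility $u_a$ that is positive exactly on its friends. Utilities are *symmetric* if $u_a(b)=u_b(a)$, and *binary* if every friend has value $1$. We use rational values, which can be scaled to integers.

An instance is *$D$-fine* if every agent $a$ has a friend and $u_a(b)\le u_a(A)/D$ for all $b$. For binary utilities, this says that the minimum degree is at least $D$.

A $k$-partition $\pi=(\pi_1,\dots,\pi_k)$ is *balanced* if the sizes of its parts differ by at most one. We write $\pi(a)$ for the part containing $a$. The *proportional share* of $a$ is $u_a(A)/k$. Its *maximin share* is the maximum of $\min_i u_a(\pi_i)$ over balanced partitions. A partition is:

- PROP or MMS if every agent receives the corresponding share;
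- PROP$r$ if every agent would reach its proportional share after adding at most $r$ agents to its part;
- EF$r$ if, for all agents $a,b$, one can delete at most $r$ agents from $\pi(b)\setminus\{b\}$ so that $a$ values the rest at most $u_a(\pi(a))$.

EF means EF0. The notions EFX$_0$ and EFX of [6] lie between EF and EF1. The *envy* of $a$ is
$$\operatorname{envy}(a)=\max_i u_a(\pi_i)-u_a(\pi(a)).$$
For binary utilities, EF$r$ implies envy at most $r+1$. If moreover $k=2$, then PROP and MMS each imply envy at most $1$.

We use two external results, in Sections 4 and 5 only.

**Fact 1** (Alon [3, Theorem 1.3]). *For every even $d\ge4$ there is $\nu_0$ such that, for each $\nu\ge\nu_0$, one can construct in polynomial time a $d$-regular graph $\Gamma_\nu$ on $\nu$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt d$.*

**Fact 2** (Guruswami and Lee [7]). *For fixed $Q,k\ge2$, it is NP-hard to distinguish $Qk$-uniform hypergraphs that have a $k$-coloring in which every edge contains each color at least $Q-1$ times, from those in which every $k$-coloring has a monochromatic edge.*

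## 3 Symmetric Utilities

**Theorem 1.** *There is an absolute constant $\varepsilon>0$ with the following property. For every $D\ge2$ there is a $D$-fine instance with symmetric utilities and $2^{O(D)}$ agents in which every balanced $2$-partition $\pi$ has an agent $a$ with*
$$u_a(\pi(a))<(1-\varepsilon)\,u_a(A)/2 .$$

Exponentially many agents are necessary. To see this, pair up the agents and split each pair at random. In a $D$-fine instance, $\sum_b u_a(b)^2\le u_a(A)^2/D$. By Hoeffding's inequality, the values of the two parts for $a$ differ by more than $\varepsilon u_a(A)$ with probability at most $2e^{-\varepsilon^2D/2}$. So no such instance exists when $D>2\ln(2n)/\varepsilon^2$.

**Corollary 1.** *For every $r$ there is an instance with symmetric utilities in which every balanced $2$-partition has an agent $a$ for which both of the following hold.*

1. *After adding any $r$ agents to its part, $a$ still has less than $1-\varepsilon/2$ times its maximin share, and hence its proportional share.*
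2. *After deleting any $r+1$ agents from the other part, $u_a(\pi(a))$ is still less than $1-\varepsilon$ times the value of that part.*

*Proof.* Take $D\ge8(r+1)/\varepsilon$. Let $a$ be the agent from Theorem 1, and put $T=u_a(A)$. Any $r+1$ agents are worth at most $\varepsilon T/8$ to $a$. Dealing the agents alternately in order of decreasing value shows that the maximin share is at least $(1-\varepsilon/8)T/2$. The augmented part is worth less than $(1-3\varepsilon/4)T/2$, which gives the first statement. The reduced other part is worth more than $T/2$, which gives the second. ∎

The rest of this section proves Theorem 1. We arrange single agents, called *hubs*, so that in every partition some set of hubs lies entirely in one part, and this set pushes a designated hub out of its own part. A hub belongs to many such sets, so the push must outweigh all its edges to them. Amplifiers provide that strength.

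### 3.1 Networks

A *network* is a graph with positive rational edge weights $w_{ij}$. A *state* assigns a value $z_i\in[-1,1]$ to every node. We often use the name of a node for its value. The *field* and the *weight* of node $i$ are
$$h_i=\sum_jw_{ij}z_j,\qquad W_i=\sum_jw_{ij}.$$
A state is *$\varepsilon$-stable* if $h_i>\varepsilon W_i$ implies $z_i=1$, and $h_i<-\varepsilon W_i$ implies $z_i=-1$. In particular, $|z_i|<1$ implies $|h_i|\le\varepsilon W_i$.

To obtain an instance, replace node $i$ by a group of $n_i$ agents. Agents of adjacent nodes $i,j$ value each other at $w_{ij}/(n_in_j)$. A $2$-partition defines a state, in which $z_i$ is the fraction of group $i$ in $\pi_1$ minus the fraction in $\pi_2$.

**Observation 1.** *If every agent receives at least $1-\varepsilon$ times its proportional share, then this state is $\varepsilon$-stable.*

*Proof.* An agent of group $i$ has proportional share $W_i/(2n_i)$. Its utility is $(W_i+h_i)/(2n_i)$ in $\pi_1$ and $(W_i-h_i)/(2n_i)$ in $\pi_2$. So if $h_i>\varepsilon W_i$, no agent of the group is in $\pi_2$. The other case is symmetric. ∎

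### 3.2 The Construction

Fix
$$\beta=10^{-2},\qquad\kappa=10^{-4},\qquad N=10^5,\qquad\eta=10^{-6}.$$
Let $\varepsilon>0$ be a sufficiently small rational number. In this section, constants hidden by $O(\cdot)$ are absolute. They do not depend on $D$, on $\varepsilon$, or on the scale $\lambda$ below.

**Amplifiers.** An amplifier of *scale* $\lambda\ge1$ and *sign* $s\in\{\pm1\}$ has an input node $I$, an output node $O$, and $N$ *units*. Unit $j$ consists of two nodes $X_j,Y_j$. The amplifier is described by the quadratic form $\sum_{j=1}^NY_jH_j$, where
$$H_j=X_j+\beta(X_{j-1}-X_{j+1})-(1-\beta)I+\kappa s_jO.$$
Here $s_j=-s(-1)^{N-j}$, and we use the conventions $X_0=-I$ and $X_{N+1}=I$.

After collecting terms, a monomial $c\,ab$ with $c>0$ becomes an edge $ab$ of weight $c\lambda$. A monomial $-c\,ab$ with $c>0$ becomes an *inverter*. This is a path $a,p,q,b$ through two new nodes, with edge weights $4c\lambda$, $16c\lambda$, $4c\lambda$. In both cases $\kappa\le c\le1$.

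**Hubs.** We consider words over $\{+1,-1\}$. There is a hub $y_x$ for every word $x$ of length less than $2D$, including the empty word, and one more hub $y_*$.

Let $x$ be a word of length $2D$, and write $x_{<i}$ for its first $i-1$ letters. Choose a letter $\sigma(x)$ that occurs at least $D$ times in $x$, and put
$$S_x=\{y_{x_{<i}}:x_i=\sigma(x)\}.$$
The *target* of $x$ is $y_{x_{<i}}$, where $i$ is the last position with $x_i=-1$. If there is no such position, the target is $y_*$. Every hub is the target of exactly one word.

Put $\omega=20\cdot4^D$, and let $\tau$ be the least integer with $2^\tau\ge D\omega$. For each word $x$ of length $2D$, add nodes $f_{x,0},\dots,f_{x,\tau}$ and connect them as follows.

- Join $f_{x,0}$ to every hub of $S_x$ with weight $10/|S_x|$.
- For $t=1,\dots,\tau$, insert an amplifier of scale $2^t$ with input $f_{x,t-1}$ and output $f_{x,t}$. All signs are $+1$, except that the last amplifier has sign $\sigma(x)$ if $x$ contains $-1$, and sign $-1$ otherwise.
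- Join $f_{x,\tau}$ to the target of $x$ with weight $\omega$.

**Alarms and detectors.** An *alarm* is one of the following linear forms:

- $3p$, for every inverter $a,p,q,b$;
- $Y_{j-1}+3Y_j$, for every amplifier and every $j=2,\dots,N$.

An alarm is *low* if its absolute value is at most $2$, and *high* if it is at least $2.9$. List the alarms as $\Lambda_1,\dots,\Lambda_m$, with all inverter alarms first.

Put $\mu_i=\varepsilon\cdot200^{1-i}$. For each $i$, add two nodes $P_i,Q_i$. Join $P_i$:

- to $Q_i$, with weight $2.5\mu_i$;
- to each node of $\Lambda_i$, with weight $\mu_i$ times its coefficient;
- to $P_{i-1}$, with weight $20\mu_i$, if $i>1$.

Finally, add a *crowd* node $B$ and join it to $P_m$ with weight $0.1\mu_m$. These edges add weight at most $4\varepsilon$ to any node of an amplifier.

**Groups.** Every hub is a single agent. Every other node except $B$ is a group of $D$ agents. The group $B$ is twice as large as all other groups together. There are $2^{O(D)}$ agents in total.

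The instance is $D$-fine. This is immediate for friends in groups of size at least $D$, so only edges to hubs need checking. At $f_{x,0}$, such an edge has weight at most $10/D$, and the node has weight at least $10$. At $f_{x,\tau}$, such an edge has weight $\omega\le2^\tau/D$, and the node has weight at least $\kappa N2^\tau=10\cdot2^\tau$.

### 3.3 The Analysis

*Proof of Theorem 1.* Suppose that some balanced partition gives every agent at least $1-\varepsilon$ times its proportional share. By Observation 1, the corresponding state is $\varepsilon$-stable. Every hub has value $\pm1$. Also $|B|<1$, because the crowd does not fit into one part.

**Claim 1.** *Every inverter alarm is low or high. If it is low, the inverter contributes $-c\lambda b+O(\varepsilon\lambda)$ to the field at $a$, and $-c\lambda a+O(\varepsilon\lambda)$ to the field at $b$.*

*Proof.* If $|p|=1$, the alarm is high. Otherwise, stability at $p$ gives $q=-a/4+O(\varepsilon)$. Hence $|q|<1$, and stability at $q$ gives $p=-b/4+O(\varepsilon)$. The alarm is then low, and the contributions $4c\lambda p$ and $4c\lambda q$ are as stated. ◀

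Assume for the moment that all inverter alarms are low, and consider one amplifier. Up to errors $O(\varepsilon\lambda)$, the field at $Y_j$ is $\lambda H_j$ and the field at $X_j$ is $\lambda K_j$, where
$$K_j=Y_j+\beta(Y_{j+1}-Y_{j-1}),\qquad Y_0=Y_{N+1}=0.$$
These nodes have weight $O(\lambda)$. So, for small enough $\varepsilon$,
$$|H_j|>\eta\ \Rightarrow\ Y_j=\operatorname{sign}H_j,\qquad |K_j|>\eta\ \Rightarrow\ X_j=\operatorname{sign}K_j. \tag{1}$$
In particular,
$$|Y_j|>3\beta\ \Rightarrow\ X_j=\operatorname{sign}Y_j. \tag{2}$$
If $|Y_j|<1$, then $|H_j|\le\eta$, and therefore
$$\bigl|X_j-(1-\beta)I-\beta(X_{j+1}-X_{j-1})\bigr|\le2\kappa\qquad\text{and}\qquad|X_j-I|\le4\beta. \tag{3}$$

Call unit $j$ *off* if $|X_j|<1$, *on* if $|Y_j|=1$, and *moving* if $|X_j|=1$ and $|Y_j|<1$. By (2), every unit is of exactly one type. The *sign* of a unit that is not off is $X_j$. Again by (2), an off unit has $|Y_j|\le3\beta$, a moving unit has $X_jY_j\ge-3\beta$, and an on unit has $X_j=Y_j$.

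**Claim 2.** *Suppose that all inverter alarms are low. Then every alarm $Y_{j-1}+3Y_j$ is low or high. If it is low and unit $j$ is not off, then unit $j-1$ is on and has the opposite sign.*

*Proof.* We first show the following.

> $(*)$ If unit $j$ is moving with sign $e$, then $Y_{j-1}=-e$ (if $j>1$) and $Y_{j+1}\ne-e$ (if $j<N$).

By symmetry, let $e=1$. By (3), we have $I\ge1-4\beta$ and
$$X_{j+1}-X_{j-1}\ge1-2\kappa/\beta=0.98.$$
Every unit $i$ has $X_i=-1$ if $Y_i=-1$. Otherwise it has $X_i\ge1-8\beta$, by (2) and (3). Since $X_{j-1}\le0.02$ and $X_{j+1}\ge-0.02$, statement $(*)$ follows.

Now let $j\ge2$ and $\Lambda=Y_{j-1}+3Y_j$. There are four cases.

- Unit $j$ is off. Then $|\Lambda|\le1+9\beta$.
- Unit $j$ is moving with sign $e$. Then $Y_{j-1}=-e$ by $(*)$, so $-1-9\beta\le e\Lambda\le2$.
- Unit $j$ is on with sign $e$, and $Y_{j-1}=-e$. Then $|\Lambda|=2$.
- Unit $j$ is on with sign $e$, and $Y_{j-1}\ne-e$. By $(*)$, unit $j-1$ cannot be moving with sign $-e$. So it is off or has sign $e$. Hence $eY_{j-1}\ge-3\beta$, and $e\Lambda\ge3-3\beta$.

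The alarm is low in the first three cases and high in the last. ◀

**Claim 3.** *All alarms are low.*

*Proof.* We prove by induction on $i$ that $|P_i|<1$ implies both that $|P_i|\le\varepsilon$ and that $\Lambda_1,\dots,\Lambda_i$ are low. Put $P_0=0$.

Node $P_i$ has weight at most $27\mu_i$. Its edge to $P_{i+1}$, or to $B$ if $i=m$, has weight $0.1\mu_i$. So $|P_i|<1$ gives
$$|20P_{i-1}+\Lambda_i+2.5Q_i|\le0.2.$$
Since $|\Lambda_i|\le4$, we obtain $|P_{i-1}|<1$. By induction, $|P_{i-1}|\le\varepsilon$ and all earlier alarms are low. Consequently $|\Lambda_i+2.5Q_i|\le0.3$, so $\Lambda_i$ is not high.

Because inverter alarms come first, Claim 1 or Claim 2 applies to $\Lambda_i$, and so it is low. Then $|Q_i|\le2.3/2.5<1$. The only neighbor of $Q_i$ is $P_i$, so $|P_i|\le\varepsilon$. This completes the induction.

Finally, $|B|<1$ and the only neighbor of $B$ is $P_m$. Hence $|P_m|\le\varepsilon<1$. ◀

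**Claim 4.** *Every amplifier contributes at most $3\lambda+O(\varepsilon\lambda)$ in absolute value to the field at its input. If $I=\pm1$, it contributes $10sI\lambda+O(\varepsilon\lambda)$ to the field at its output.*

*Proof.* Up to $O(\varepsilon\lambda)$, the two contributions are
$$-\lambda\Bigl((1-\beta)\sum_jY_j+\beta Y_1+\beta Y_N\Bigr)\qquad\text{and}\qquad\lambda\kappa\sum_js_jY_j.$$

Let $\ell$ be the last unit that is not off, with $\ell=0$ if there is none. By Claims 2 and 3, units $1,\dots,\ell-1$ are on with alternating signs. Thus $|\sum_{j\le\ell}Y_j|\le2$.

For $j>\ell$, (1) gives $|Y_j|\le\beta(|Y_{j-1}|+|Y_{j+1}|)+\eta$. Summing, $\Sigma=\sum_{j>\ell}|Y_j|$ satisfies $\Sigma\le\beta(1+2\Sigma)+N\eta$, so $\Sigma<0.2$. This proves the first statement.

For the second, assume by symmetry that $I=1$. Let $j$ be the largest index with $Y_j=-1$, with $j=0$ if there is none. Suppose that $j<N$. Then $X_j=-1$ and $X_{j+2}\ge1-4\beta$, by (2), (3) and the boundary conventions. Hence
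$$H_{j+1}\le1+\beta(-2+4\beta)-(1-\beta)+\kappa=-\beta+4\beta^2+\kappa<-\eta.$$
By (1), $Y_{j+1}=-1$, contradicting the choice of $j$.

So $Y_N=-1$. By Claim 2, all units are on and $Y_j=-(-1)^{N-j}$. Therefore $\kappa\sum_js_jY_j=s\kappa N=10s$. ◀

We can now reach a contradiction. Define a word $x$ of length $2D$, letter by letter, by
$$x_i=y_*\cdot y_{x_{<i}}.$$
Every hub in $S_x$ then has value $\sigma(x)y_*$. We follow this value along $f_{x,0},\dots,f_{x,\tau}$.

Node $f_{x,0}$ receives a field of magnitude $10$ from $S_x$. For $t\ge1$, if $f_{x,t-1}=\pm1$, then Claim 4 shows that $f_{x,t}$ receives a field of magnitude $(10+O(\varepsilon))2^t$ from the preceding amplifier.

The remaining field at $f_{x,t}$ comes from the next amplifier or, when $t=\tau$, from the target. Its magnitude is at most $(6+O(\varepsilon))2^t$. The weight of $f_{x,t}$ is $O(2^t)$. So, for small enough $\varepsilon$, stability forces each node to take the sign that it receives from its predecessor.

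By the choice of signs, there are two possibilities.

- If $x$ contains $-1$, then $f_{x,\tau}=y_*$, and the target of $x$ has value $-y_*$.
- Otherwise $f_{x,\tau}=-y_*$, and the target has value $y_*$.

In both cases the target disagrees with $f_{x,\tau}$. Their edge has weight $\omega$, while all other edges at the target have total weight at most $10\cdot4^D=\omega/2$. The field at the target therefore opposes its value and has magnitude at least a third of its weight. This contradicts stability. ∎

## 4 Binary Utilities

Shah and Viswanathan [12] show, by derandomizing a random partition, that every graph has a balanced $k$-partition in which each agent $a$ has
$$\frac{\deg(a)}{k}\pm\Bigl(\sqrt{8\deg(a)\ln n/k}+4\ln n\Bigr)$$
friends in every part. Envy is also at most $\deg(a)$, so this gives $\operatorname{envy}(a)=O(\sqrt{\deg(a)\log n})$ for all agents. We prove a matching lower bound.

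**Theorem 2.** *For every $k\ge2$ there is $c>0$ such that the following holds for all sufficiently large $n$. There is a friendship graph with $n$ agents and minimum degree at least $c\log n$ in which every balanced $k$-partition has an agent $a$ with*
$$\operatorname{envy}(a)>c\sqrt{\deg(a)\log n}.$$

The proof again detects failures through a crowd, but it needs no amplifier. Instead it uses the fact that, under this bound, agents of very large degree tolerate only a tiny relative error.

### 4.1 The Construction

Fix $k$ and put
$$\theta=6k^2,\qquad K_2=15k^3,\qquad K_1=40k^4,\qquad J=800k^6,\qquad d=20k^2J^2.$$
Let $\Gamma_\nu$ and $\nu_0$ be given by Fact 1 for this $d$. Choose a positive multiple $w$ of $k$, and put $t=dw$.

The input is a hypergraph on $m$ vertices, called *hubs*. It has $L\ge2$ edges, each of size $2\theta t$. By repeating edges, we assume that $L$ is a power of two. Let $M\ge\nu_0Jw$ be a multiple of $Jw$.

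To *link* two ordered sets $R,R'$ with parameter $\nu$, cut each into $\nu$ consecutive intervals of equal length. Then join the $i$-th interval of $R$ completely to the $j$-th interval of $R'$ whenever $i$ and $j$ are adjacent in $\Gamma_\nu$. We allow $R=R'$.

Take a complete binary tree with $L$ leaves, and assign the edges of the hypergraph bijectively to the leaves. Write $S_v$ for the edge assigned to leaf $v$. Each tree node $v$ has a *class* $R_v$ of agents. The root class has size $M$. The children $v_1,v_2$ of $v$ have classes of sizes $K_1|R_v|$ and $K_2|R_v|$. The friendships are as follows.

1. For every inner node $v$, link $R_v$ to each $R_{v_i}$ with parameter $|R_v|/w$. An agent of $R_v$ gains $K_it$ friends in $R_{v_i}$, and an agent of $R_{v_i}$ gains $t$ friends in $R_v$.
2. For every leaf $v$, link $R_v$ to itself with parameter $|R_v|/(Jw)$, which gives each member $Jt$ friends. Also join $R_v$ completely to $S_v$.
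3. For every node $v$, add a set $X_v$ of $\theta t$ agents, joined completely to $R_v$.
4. Add a *crowd* $B$ and a set $Z$ of $2kt$ agents. Join $Z$ completely to $B$ and to every class except the root class.

We may also add isolated agents.

Call the agents in the classes and in the crowd *light*. Their degrees lie between $2kt$ and $2Jt$. Call all other agents *heavy*, and let $\tau$ be their number. We require
$$M\ge4k(\tau+1),\qquad|B|\ge2k(n-|B|), \tag{4}$$
and we put
$$h=\frac{M}{2J(m+L\theta)}.$$

**Lemma 1.** *Suppose that a balanced $k$-partition gives every light agent envy at most $t$ and every heavy agent envy at most $h$. Then no edge of the hypergraph lies within one part.*

*Proof.* For a set $S$ of agents, let
$$p(S)=(|S\cap\pi_1|,\dots,|S\cap\pi_k|),\qquad b(S)=p(S)-\tfrac{|S|}{k}\mathbf 1.$$
For $x\in\mathbb R^k$, let $\operatorname{sp}(x)=\max_ix_i-\min_ix_i$. This is a seminorm. We abbreviate $\operatorname{sp}(p(S))$ to $\operatorname{sp}(S)$. We use three elementary facts.

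- **(P1)** If $\operatorname{sp}(S)<|S|/k$, then $S$ meets every part.
- **(P2)** Suppose that $S$ meets every part, and that all its agents have the same friend set $T$ and envy at most $e$. Then $\operatorname{sp}(T)\le e$.
- **(P3)** We have $\langle b(S),b(T)\rangle=\sum_{a\in T}b_{\pi(a)}(S)$, where $b_{\pi(a)}$ is the coordinate of the part containing $a$. Every vector $x$ with zero sum satisfies $\max_ix_i\ge\operatorname{sp}(x)/k$ and $\|x\|_\infty\le\operatorname{sp}(x)$.

Put $\rho_v=\operatorname{sp}(R_v)/|R_v|$. Call $v$ *mixed* if every part contains at least $|R_v|/(2k)$ agents of $R_v$. This holds whenever $\rho_v\le1/(2k)$.

**Claim 5.** *We have $\operatorname{sp}(Z)\le t$, and the root is mixed.*

*Proof.* Balance and (4) give $\operatorname{sp}(B)\le1+n-|B|<|B|/k$. By (P1) and (P2), $\operatorname{sp}(Z)\le t<|Z|/k$. Applying (P1) and (P2) again, the common friend set of $Z$ has spread at most $h$. The agents outside that set are the root class and the heavy agents. So the root class has spread at most $1+h+\tau\le M/(2k)$. ◀

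Define the mean friend vector of node $v$ by
$$\phi_v=\begin{cases}K_1t\,\dfrac{p(R_{v_1})}{|R_{v_1}|}+K_2t\,\dfrac{p(R_{v_2})}{|R_{v_2}|}+p(X_v)&\text{if $v$ is an inner node,}\\[3mm] Jt\,\dfrac{p(R_v)}{|R_v|}+p(S_v)+p(X_v)&\text{if $v$ is a leaf.}\end{cases}$$

**Claim 6.** *If $v$ is mixed, then $\operatorname{sp}(\phi_v)\le5t$.*

*Proof.* Consider one of the at most two links represented in $\phi_v$. It has some parameter $\nu$, and it gives each agent of $R_v$ exactly $Kt$ friends in a class $R'$, where $K\le J$.

Fix a part. Let $g\in[0,1]^\nu$ list the fractions of the intervals of $R'$ that lie in this part, and let $\bar g$ be their mean. Let $P$ be the adjacency matrix of $\Gamma_\nu$ divided by $d$. Through this link, an agent in the $i$-th interval of $R_v$ has $Kt(Pg)_i$ friends in the chosen part. By Fact 1,
$$\sum_i\bigl((Pg)_i-\bar g\bigr)^2\le\frac4d\sum_i(g_i-\bar g)^2\le\frac\nu d.$$
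So the count differs from $Kt\bar g$ by more than $t/2$ for at most a $4K^2/d\le1/(5k^2)$ fraction of $R_v$. Over all parts and both links, fewer than $|R_v|/(2k)$ agents are exceptional in this sense.

Since $v$ is mixed, every part $\pi_i$ contains a non-exceptional agent $a\in R_v$. The vector $p(F(a))-\phi_v$ has spread at most $4t$. Indeed, the represented links contribute at most $2t$, the link to the parent at most $t$, and $Z$ at most $t$. As $\operatorname{envy}(a)\le t$, coordinate $i$ of $\phi_v$ is within $5t$ of its largest coordinate. This holds for every $i$. ◀

**Claim 7.** *If $v$ is mixed, then $\rho_v\le1/K_1$ and all descendants of $v$ are mixed.*

*Proof.* We use induction from the leaves. For a leaf, Claim 6 gives $J\rho_v\le5+3\theta\le20k^2$, and so $\rho_v\le1/K_1$.

For an inner node, Claim 6 gives
$$K_1\rho_{v_1}\le5+K_2+\theta\le19k^3.$$
Thus $\rho_{v_1}\le1/(2k)$, so $v_1$ is mixed, and $K_1\rho_{v_1}\le1$ by induction. Applying Claim 6 again,
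$$K_2\rho_{v_2}\le6+\theta\le7.5k^2.$$
Thus $v_2$ is mixed, and $K_2\rho_{v_2}\le1$ by induction. A third application gives $\operatorname{sp}(X_v)\le7t<|X_v|/k$. By (P1) and (P2), $\operatorname{sp}(R_v)\le h$. Hence $\rho_v\le h/M\le1/K_1$. ◀

By Claims 5 and 7, all leaves are mixed. For a leaf $v$, Claim 6 lets us write
$$b(S_v)=-\frac{Jt}{|R_v|}b(R_v)-b(X_v)+e_v,$$
where $e_v$ has zero sum and spread at most $5t$. Every agent of $X_v$ has friend set $R_v$ and envy at most $h$. So (P3) gives
$$\langle b(R_v),b(X_v)\rangle\ge\theta t\bigl(\operatorname{sp}(R_v)/k-h\bigr),\qquad|\langle b(R_v),e_v\rangle|\le5kt\operatorname{sp}(R_v).$$
Since $\theta/k=6k$, it follows that
$$\langle b(R_v),b(S_v)\rangle\le-kt\operatorname{sp}(R_v)+\theta th. \tag{5}$$

On the other hand, every hub $a$ has $b_{\pi(a)}(F(a))\ge-h$, and $F(a)$ is the union of the classes $R_v$ with $a\in S_v$. Summing over the hubs and using (P3),
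$$\sum_{v\text{ leaf}}\langle b(R_v),b(S_v)\rangle\ge-mh.$$
Together with (5), this yields
$$kt\sum_{v\text{ leaf}}\operatorname{sp}(R_v)\le(m+L\theta t)h\le\frac{tM}{2J}. \tag{6}$$

Suppose that some $S_v$ lies within one part. Then $\operatorname{sp}(S_v)=2\theta t$, and Claim 6 gives $J\rho_v\ge2\theta-\theta-5\ge1$. Hence $\operatorname{sp}(R_v)\ge M/J$, contradicting (6). ∎

### 4.2 The Lower Bound

*Proof of Theorem 2.* Here hidden constants may depend on $k$. Take $m=2k\theta t$ hubs. Let the edges be all sets of $2\theta t$ hubs, repeated so that $L=2^m$. By the pigeonhole principle, every $k$-partition has an edge within one part.

Let $w$ be the largest multiple of $k$ with $(K_1+K_2)^m\le n^{1/10}$. Then $t=\Theta(\log n)$ and $L\le n^{1/10}$. Let $M$ be the smallest multiple of $Jw$ that exceeds $n^{4/5}$.

The classes contain at most $2M(K_1+K_2)^m=O(n^{9/10})$ agents, and $\tau=O(n^{1/10}\log n)$. Put all remaining agents into the crowd. For large $n$, condition (4) holds and $h=\Omega(n^{7/10})$.

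Light agents have degree $\Theta(\log n)$, and heavy agents have degree at least $M$. Choose $c>0$ small enough. Then the minimum degree is at least $c\log n$. Moreover, $c\sqrt{\deg(a)\log n}$ is at most $t$ for light agents and at most $h$ for heavy agents. A balanced partition in which every agent has envy at most this bound would contradict Lemma 1. ∎

## 5 Complexity

The same construction turns a gap for hypergraph coloring into a gap for envy.

**Theorem 3.** *Fix $k\ge2$, $\delta\in(0,1)$ and $C\ge1$. For binary utilities, it is NP-hard to distinguish the following two cases.*

1. *Some balanced $k$-partition gives every agent the same number of friends in all parts.*
2. *Every balanced $k$-partition has an agent $a$ with $\operatorname{envy}(a)>C\deg(a)^{1-\delta}$.*

*Proof.* Choose a constant $w$ so large that $C(2Jt)^{1-\delta}\le t$. Apply Fact 2 with $Q=2\theta t/k$, and feed the resulting hypergraph into the construction of Section 4.1.

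Add $(k-1)(m+L\theta t)$ isolated agents. Make the crowd exactly $2k$ times as large as the rest of the graph. There is a polynomial $g$, independent of $M$, such that $\tau\le g(m,L)$, $n\le Mg(m,L)$ and $h\ge M/g(m,L)$. We can therefore choose a polynomially bounded $M$ for which (4) holds and $Cn^{1-\delta}\le h$. By Fact 1, the graph can be built in polynomial time.

If every $k$-coloring of the hypergraph has a monochromatic edge, Lemma 1 puts us in the second case.

Suppose instead that some coloring uses every color at least $Q-1$ times in every edge. Then it uses every color at most $Q+k-1$ times in every edge. Place the hubs according to this coloring. For each leaf $v$, put
$$\theta t/k+Q-|S_v\cap\pi_i|\ \ge\ 0$$
agents of $X_v$ into $\pi_i$. These numbers sum to $\theta t$, and $S_v\cup X_v$ is now split evenly. Use the isolated agents to bring every part to size $m+L\theta t$.

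Split the crowd, the set $Z$, and the remaining sets $X_v$ evenly. Deal each class to the parts cyclically. Every interval used by a link has length divisible by $k$, so it is also split evenly. The partition is balanced, and every friend set is a disjoint union of evenly split sets. We are in the first case. ∎

A partition as in the first case is EF, PROP and MMS. Taking $C=r+2$ gives the following answer to the question of [6] on binary utilities.

**Corollary 2.** *For binary utilities and all fixed $k\ge2$ and $r\ge0$, it is NP-hard to decide whether a balanced EF, EFX$_0$, EFX or EF$r$ partition exists. For $k=2$, the same holds for PROP and MMS.*

## 6 Conclusion

Having many friends does not make fairness asymptotically free. With symmetric utilities, a constant fraction of some agent's share can be lost. With binary utilities, the degree-sensitive guarantee of a random partition cannot be improved in general.

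The main question that we leave open lies between these two results. For every $\varepsilon>0$, is there a constant $C$ such that every unweighted graph has a bisection in which each vertex $v$ has at least $(1/2-\varepsilon)\deg(v)-C$ neighbors on its own side? Theorem 2 does not exclude this, because its heavy agents are held to a vanishing relative error. Theorem 1 uses weights in an essential way, since its crowd contains most of the agents but has almost no influence. A positive answer would therefore have to use a property of unweighted graphs that fails for weighted ones.

It would also be interesting to extend Theorem 1 to more than two parts, and to determine the best fraction of the proportional share that can be guaranteed in $D$-fine symmetric instances as $D$ grows.

## References

[1] P. Agarwal, H. Agarwal, V. Raj and S. Nath. Harmonious balanced partitioning of a network of agents. *AAMAS*, 2025.

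[2] R. Aharoni and N. Linial. Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas. *Journal of Combinatorial Theory, Series A* 43, 1986.

[3] N. Alon. Explicit expanders of every degree and size. *Combinatorica* 41, 2021. arXiv:2003.11673.

[4] C. Bazgan, Zs. Tuza and D. Vanderpooten. The satisfactory partition problem. *Discrete Applied Mathematics* 154, 2006.

[5] B. Bollobás and A. D. Scott. Problems and results on judicious partitions. *Random Structures & Algorithms* 21, 2002.

[6] A. Deligkas, E. Eiben, S. D. Ioannidis, D. Knop and Š. Schierreich. Balanced and fair partitioning of friends. *AAAI*, 2025. arXiv:2503.10830.

[7] V. Guruswami and E. Lee. Strong inapproximability results on balanced rainbow-colorable hypergraphs. *Combinatorica* 38, 2018. ECCC TR14-043.

[8] Y. Ji, J. Ma, J. Yan and X. Yu. On problems about judicious bipartitions of graphs. *Journal of Combinatorial Theory, Series B* 139, 2019. arXiv:1701.07162.

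[9] L. Li, E. Micha, A. Nikolov and N. Shah. Partitioning friends fairly. *AAAI*, 2023.

[10] J. Ma and H. Wu. Bisections of graphs under degree constraints. *Advances in Combinatorics* 2026:5. arXiv:2504.15096.

[11] P. Manurangsi and W. Suksompong. Almost envy-freeness for groups: improved bounds via discrepancy theory. *Theoretical Computer Science* 930, 2022.

[12] N. Shah and V. Viswanathan. Improved fair graph partitions. arXiv:2605.03238, 2026.

[13] C. Thomassen. Even cycles in directed graphs. *European Journal of Combinatorics* 6, 1985.

[14] P. D. Woods and A. R. Champneys. Heteroclinic tangles and homoclinic snaking in the unfolding of a degenerate reversible Hamiltonian–Hopf bifurcation. *Physica D* 129, 1999.
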